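\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\overline{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
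\newcommand{\cT}{\mathcal T}
\newcommand{\cell}{\mathbf c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Symmetric tensors over Lie superalgebras]
{A differential operator approach to symmetric tensors over Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicity of an indecomposable direct summand in the symmetric
powers $S^kV$ is expressed as the rank of a differential operator. Here
$V$ is any finite-dimensional module over any complex Lie superalgebra.
It follows that the degrees in which a summand occurs form an eventually
periodic set, with a period depending only on $V$. On each residue class
the multiplicity is eventually zero or equal to $ck^e+O(k^{e-1})$, with
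$c$ a positive rational number and $e$ an integer. The same holds for
stretched Schur functors. We also show that the multiplicities need not
be quasi-polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

A finite-dimensional module over a Lie superalgebra is usually not
determined by its character. The subject therefore has two basic
problems: to find the irreducible characters, and to describe the modules
produced by tensor operations. Cheng, Wang and Zhang \cite{CWZ} took up
both for $\osp(2|2n)$. They obtained the irreducible and tilting
characters by Brundan's Fock space method \cite{Br}, and they found the
composition factors of the symmetric tensors of the natural module. The
character problem has since been solved for all ortho-symplectic Lie
superalgebras (see \cite{GS, CLW, BW}). Much is now known about the second
problem for natural modules: see \cite{C1, Sh} for their symmetric powers
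and \cite{CW, HNS} for their tensor powers. These results rest on explicit
lists of summands. For an arbitrary module $V$ there is no such list to
start from, as the representation type is wild already for $\gl(2|2)$
(cf.~\cite{Ge}).

Let $[X:W]$ denote the multiplicity of an indecomposable module $W$ as a
direct summand of $X$. For a complex reductive group, Hilbert's
finiteness theorem shows that $[S^kV:W]$ is a quasi-polynomial in $k$ for
large $k$. For a finite group in positive characteristic the same is true
by the work of Karagueuzian and Symonds \cite{KS, Sy}. For a Lie
superalgebra, the semisimplification of Andr\'e and Kahn \cite{AK} reduces
the question to Hilbert's argument when $W$ has nonzero superdimension.
It discards all other summands, such as the Kac modules and the tilting
modules of $\osp(2|2n)$. Hilbert's argument does not apply to these
directly, because rings of invariants are no longer finitely generated,
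even for the adjoint module of $\gl(1|1)$.

Our goal is a theorem which covers every Lie superalgebra, every $V$ and
every $W$. We show that there is an integer $N$, depending only on $V$,
such that each $W$ either occurs in finitely many symmetric powers or
satisfies
\[
[S^kV:W]=c_k\,k^e+O(k^{e-1}).
\]
Here $e\ge 0$ is an integer and $c_k$ is a rational number depending only
on $k$ modulo $N$. In the second case, a single occurrence of $W$ in
degree $k_0$ forces $c_{k_0}>0$. It also forces $W$ to occur in all the
degrees $k_0+N, k_0+2N,\dots$, with at most $2\dim V_\ev\dim V_\od$
exceptions (Corollary~\ref{cor:sym}). Theorem~\ref{main} treats more
generally tensor products of stretched Schur functors $S_{\mu+k\la}$. It
shows that the directions $\la$ along which a summand recurs form a
rational polyhedral cone. It also gives an analogue for direct summands
of the stability theorem of Sam and Snowden \cite{SS}
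(Corollary~\ref{cor:stable}).

The proof has two steps. After the preliminaries of
Section~\ref{sec:pre}, we construct in Section~\ref{sec:cell} a tensor
functor which preserves the multiplicity of $W$ and turns $W$ into a
projective module of a supergroup with reductive even part. This step is
an adaptation of O'Sullivan's super Tannakian hulls \cite{OS}. The idea of
replacing a category by a $\GL(m|n)$-algebra is taken from there, and the
use of objects which split morphisms comes from \cite{BEO, C3}. We give a
direct proof of the statement we need, based on Coulembier's
classification of tensor ideals \cite{C2}. The main new point is in
Section~\ref{sec:main}. The multiplicities turn out to be the ranks of one
differential operator between two modules of covariants of an ordinary
reductive group, and such ranks can be estimated in the Weyl algebra.

In Section~\ref{sec:ex} we apply the theorem to the tilting modules of
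\cite{CWZ}. We then show that quasi-polynomiality itself fails for Lie
superalgebras: the error term can count lattice points on a conic. Our
results describe the form of the answer in general. We do not give an
algorithm which computes $N$, $e$ and $c_k$ from $V$ and $W$.

\section{Preliminaries}\label{sec:pre}

Here we fix notation and state the known results that will be used. The
ground field is $\C$, and homomorphisms are even unless stated otherwise.

\subsection{Multiplicities and cells}\label{sec:setup}

A {\em pseudo-tensor category} is a $\C$-linear, additive, idempotent
complete, rigid symmetric monoidal category with finite-dimensional
morphism spaces and $\End(\one)=\C$. A {\em tensor functor} is a linear
symmetric monoidal functor; it need not be exact. Tensor functors commute
with the Schur functors $S_\la$.

The Krull-Schmidt theorem holds in a pseudo-tensor category. If $W$ is
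indecomposable, then $\End(W)$ is local with residue field $\C$, and
$[X:W]$ is the rank of the composition pairing
\begin{equation}\label{pairing}
\Hom(X,W)\times\Hom(W,X)\longrightarrow
\End(W)/\operatorname{rad}\End(W)=\C .
\end{equation}
Indeed, both numbers are additive in $X$, and they agree when $X$ is
indecomposable.

Throughout Sections~\ref{sec:cell} and \ref{sec:main}, $\fg$ is an
arbitrary Lie superalgebra, $V_1,\dots,V_r$ are finite-dimensional
$\fg$-modules, and
\[
V=V_1\oplus\dots\oplus V_r,\qquad \dim V=p|q .
\]
We denote by $\cC$ the full subcategory of $\fg$-modules formed by the
direct summands of finite sums of mixed tensor powers
$V^{\otimes a}\otimes (V^*)^{\otimes b}$. It is a pseudo-tensor category.
Two indecomposable objects $W,W'$ of $\cC$ lie in the same {\em cell} if
there are $Z,Z'\in\cC$ such that $W$ is a summand of $W'\otimes Z'$ and
$W'$ is a summand of $W\otimes Z$.

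\subsection{Quasi-reductive supergroups}

Let $H$ be an affine algebraic supergroup with even subgroup $H_\ev$ and
Lie superalgebra $\fh$. Let $z\in H_\ev$ satisfy $z^2=1$ and act on $H$ by
the parity automorphism. We write $\Rep(H,z)$ for the category of
finite-dimensional $H$-modules on which $z$ acts as the parity operator.
Its projective and injective objects coincide, and they are stable under
duality and under tensoring with any object \cite[\S\S 4.2, 6.1]{EGNO}.

We grade every $H_\ev$-module by the action of $z$. Restriction from
$\Rep(H,z)$ to $H_\ev$ has the exact left and right adjoints
\[
\Ind E=U(\fh)\otimes_{U(\fh_\ev)}E,\qquad
E\mapsto\Hom_{U(\fh_\ev)}(U(\fh),E).
\]
One calls $H$ {\em quasi-reductive} if $H_\ev$ is reductive, possibly
disconnected (cf.~\cite{Se}). In that case the modules $\Ind E$ are
projective, so there are enough projectives.

\begin{lemma}\label{lem:qr}
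If $\Rep(H,z)$ has a nonzero projective object, then $H$ is
quasi-reductive.
\end{lemma}

\begin{proof}
Let $P$ be such an object. It is projective over $H_\ev$, since
restriction has an exact right adjoint. Forget the grading. The trivial
$H_\ev$-module is a summand of $P\otimes P^*$ because $\dim P\neq 0$. It is
therefore projective, and $H_\ev$ is reductive.
\end{proof}

We shall use Tannakian reconstruction in the following form
\cite[\S 8]{D1}. Let $\cA$ be an abelian pseudo-tensor category with an
exact faithful tensor functor $\omega$ to finite-dimensional superspaces.
Assume that every object is a subquotient of a sum of mixed tensor powers
of one object $X$. Then $\omega$ identifies $\cA$ with $\Rep(H,z)$ for a
closed subgroup $H$ of $\GL(\omega X)$.

\subsection{Mixed tensors of $\GL(m|n)$}\label{sec:deligne}

Let $z\in\GL(m|n)$ be the parity operator of $\C^{m|n}$. Denote by
$\cT_{m|n}$ the full subcategory of $\Rep(\GL(m|n),z)$ formed by the
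summands of sums of mixed tensor powers of $\C^{m|n}$. Every object of
$\Rep(\GL(m|n),z)$ is a subquotient of such a sum. A subquotient which is
projective and injective is a summand, so $\cT_{m|n}$ contains all the
projectives. By \cite{BR},
\begin{equation}\label{hook}
S_\la(\C^{m|n})\ne 0\iff\la_{m+1}\le n .
\end{equation}

For $\delta\in\Z$ let $\cD_\delta$ be Deligne's category
$\underline{\Rep}(\GL_\delta)$. We need two facts about it.
\begin{enumerate}
\item[(D1)] Every object of categorical dimension $\delta$ in a
pseudo-tensor category is the image of the generator of $\cD_\delta$
under a tensor functor \cite[\S 10]{D2}.
\item[(D2)] For $m-n=\delta$, the resulting functor
$\cD_\delta\to\cT_{m|n}$ is full and essentially surjective \cite{CW}.
Every nonzero proper tensor ideal of morphisms in $\cD_\delta$ is the
kernel of one of these functors \cite[\S 7]{C2}.
\end{enumerate}

\section{Cells and quasi-reductive supergroups}\label{sec:cell}

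\subsection{A quotient category}

Fix an indecomposable object $W$ of $\cC$. Let $\cJ(X,Y)$ be the set of
morphisms $f:X\to Y$ such that every composite
\[
W\xrightarrow{\ a\ }X\otimes Z\xrightarrow{f\otimes 1}
Y\otimes Z\xrightarrow{\ b\ }W\qquad(Z\in\cC)
\]
lies in the radical of $\End(W)$. These sets form a tensor ideal, and we
put $\bC=\cC/\cJ$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item An object $X$ is nonzero in $\bC$ if and only if $W$ is a summand
of $X\otimes Z$ for some $Z\in\cC$.
\item If $f:X\to\one$ is nonzero in $\bC$, then
$f\otimes 1:X\otimes W\to W$ is a split epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition applied to $f=1_X$. In (2), choose
$a:W\to X\otimes Z$ and $b:Z\to W$ such that $b(f\otimes 1_Z)a$ is
invertible. This composite equals $(f\otimes 1_W)(1_X\otimes b)a$.
\end{proof}

In particular $\one$ is nonzero in $\bC$. Idempotents lift along
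surjections of finite-dimensional algebras, so $\bC$ is a pseudo-tensor
category. An indecomposable object of $\cC$ becomes either zero or
indecomposable in it.

Apply (D1) to $V\in\bC$, with $\delta=p-q$. The Schur functor of the
rectangle with $p+1$ rows and $q+1$ columns kills $V$. Hence the kernel of
$\cD_\delta\to\bC$ is a nonzero proper tensor ideal. By (D2) we obtain
integers $m,n\ge 0$ and a {\em faithful} tensor functor
\[
\Theta:\cT_{m|n}\longrightarrow\bC,\qquad\Theta(\C^{m|n})=V .
\]
The same Schur functor must then kill $\C^{m|n}$. By \eqref{hook},
\begin{equation}\label{mn}
m\le p,\qquad n\le q .
\end{equation}
Every object of $\bC$ is a summand of some $\Theta X$.

Put $\Gamma=\GL(m|n)$, and let $\cP\subset\cT_{m|n}$ be the category of
projective objects of $\Rep(\Gamma,z)$. Call an object of $\bC$
{\em $\Theta$-projective} if it is a summand of $\Theta P$ for some
$P\in\cP$. This class is stable under tensoring with any object of $\bC$.
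It contains $W$. To see this, take a nonzero map $u:P\to\one$ with
$P\in\cP$. Then $\Theta u\ne 0$, so $W$ is a summand of $\Theta P\otimes W$
by Lemma~\ref{lem:split}(2).

\subsection{The algebra $B$}

In this subsection a $\Gamma$-module is a union of objects of
$\Rep(\Gamma,z)$. The objects of $\cP$ are finitely generated projective
generators of this category. So $M\mapsto\Hom_\Gamma(-,M)$ is an
equivalence from $\Gamma$-modules to contravariant linear functors on
$\cP$. We define a $\Gamma$-module $B$ by
\[
\Hom_\Gamma(P,B)=\Hom_{\bC}(\Theta P,\one),\qquad P\in\cP .
\]
These spaces are finite-dimensional and $\cP$ has countably many
isomorphism classes. Hence the dimension of $B$ is at most countable.

The module $B$ is the colimit of the objects of $\cP$ mapping to it, and
tensor products commute with colimits. Thus the natural bilinear maps
\[
\Hom_\Gamma(P,B)\times\Hom_\Gamma(P',B)\to\Hom_\Gamma(P\otimes P',B),
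\qquad(f,f')\mapsto f\otimes f',
\]
define a multiplication $B\otimes B\to B$. For $X\in\cT_{m|n}$ and
$f:\Theta X\to\one$, let $f^\sharp:X\to B$ be the map such that
$f^\sharp\circ u=f\circ\Theta u$ for all $u:P\to X$ with $P\in\cP$. Then
$B$ is an associative supercommutative algebra with unit
$(1_\one)^\sharp$, and
\begin{equation}\label{sharp}
(f\circ\Theta g)^\sharp=f^\sharp\circ g,\qquad
(f\otimes f')^\sharp=f^\sharp\cdot f'^\sharp .
\end{equation}
Each of these assertions may be tested after composing with tensor
products of maps from objects of $\cP$. It then becomes an axiom of the
symmetric monoidal category $\bC$.

Let $\cA$ be the category of $\Gamma$-equivariant $B$-modules which are
finitely generated over $B$, with the tensor product $\otimes_B$.

\begin{lemma}\label{lem:F}
There is a tensor functor $F:\bC\to\cA$ with $F(\Theta X)=B\otimes X$,
which sends $f:\Theta X\to\one$ to the $B$-linear extension of $f^\sharp$.
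It is bijective on $\Hom_{\bC}(Y,Y')$ whenever $Y$ or $Y'$ is
$\Theta$-projective.
\end{lemma}

\begin{proof}
For $X,X'\in\cT_{m|n}$, define $F$ on morphisms as the composite
\begin{align*}
\Hom_{\bC}(\Theta X,\Theta X')&=\Hom_{\bC}(\Theta(X\otimes X'^*),\one)\\
&\xrightarrow{\ \sharp\ }\Hom_\Gamma(X\otimes X'^*,B)
=\Hom_\cA(B\otimes X,B\otimes X').
\end{align*}
Under these identifications, the composite and the tensor product of two
morphisms are formed in the same way on both sides. One multiplies the
two maps to $\one$, respectively to $B$, and then precomposes with a
morphism of $\cT_{m|n}$ built from coevaluations and symmetries. So $F$ is
a tensor functor by \eqref{sharp}, and it extends to direct summands. If
$X$ or $X'$ is projective, so is $X\otimes X'^*$, and then $\sharp$ is
bijective by the definition of $B$.
\end{proof}

Since $\Gamma_\ev$ is connected, a graded subspace of a $\Gamma$-module is
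a submodule as soon as it is stable under $\gl(m|n)$. Below we localize
$B$ at a maximal ideal $\fm$ by inverting the even elements outside $\fm$.

\begin{lemma}\label{lem:simple}
The algebra $B$ is nonzero, and its only $\Gamma$-stable ideals are $0$
and $B$.
\end{lemma}

\begin{proof}
Put $Q=F(W)$. It is nonzero, since $\End(Q)=\End_{\bC}(W)$ by
Lemma~\ref{lem:F}. Let $I$ be a nonzero stable ideal, and choose a nonzero
map $P\to I$ with $P\in\cP$. It equals $f^\sharp$ for a nonzero
$f:\Theta P\to\one$. By Lemma~\ref{lem:split}(2) the map
$F(f\otimes 1_W):P\otimes Q\to Q$ is surjective. Hence $IQ=Q$.

It follows that the annihilator of $Q$, which is a stable ideal, is zero.
If $I$ were contained in a maximal ideal $\fm$, Nakayama's lemma would
give $Q_\fm=0$. As $Q$ is finitely generated, its annihilator would then
be nonzero. So $I=B$.
\end{proof}

\begin{proposition}\label{prop:tannaka}
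There is a closed subgroup $H\subset\GL(m|n)$ containing $z$ and a tensor
equivalence $\cA\simeq\Rep(H,z)$ which sends $B\otimes\C^{m|n}$ to
$\C^{m|n}$.
\end{proposition}

\begin{proof}
We first show that $M_\fm$ is free for every $M\in\cA$ and every maximal
ideal $\fm$. This is the classical argument for modules with a connection.
Choose a minimal set of homogeneous generators $v_i$ of $M_\fm$. Let
$J\subset\fm B_\fm$ be the ideal generated by the coefficients $b_i$ of
all homogeneous relations $\sum b_iv_i=0$. A homogeneous $x\in\gl(m|n)$
acts on $B_\fm$ and on $M_\fm$; write $xv_i=\sum_jc_{ij}v_j$. Applying $x$
to a relation, we find that $x(b_j)+\sum_i\pm b_ic_{ij}\in J$. So
$x(b_j)\in J$, and $J$ is stable under $x$. The preimage of $J$ in $B$ is a
proper stable ideal, hence zero by Lemma~\ref{lem:simple}. Thus $J=0$, and
the $v_i$ form a basis.

Now fix $\fm$. The field $B/\fm$ has at most countable dimension over
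$\C$, so it equals $\C$. Thus $\omega(M)=M/\fm M$ is a tensor functor from
$\cA$ to finite-dimensional superspaces. By the first paragraph, it
preserves every short exact sequence whose last term is in $\cA$. If
$M\in\cA$ and $\omega(M)=0$, then the annihilator of $M$ is a stable ideal
not contained in $\fm$, so $M=0$.

Consequently a strictly increasing chain of finitely generated equivariant
submodules of $M$ has length at most $\dim\omega(M)$. So all equivariant
submodules of $M$ are finitely generated. Therefore $\cA$ is abelian and
$\omega$ is exact and faithful. In particular morphism spaces are
finite-dimensional and $\End_\cA(B)=\C$.

Every $M\in\cA$ is a quotient of some $B\otimes X$ with
$X\in\Rep(\Gamma,z)$, and the kernel is finitely generated. Being finitely
presented and locally free, $M$ is projective over $B$. So it has the dual
$\Hom_B(M,B)\subset B\otimes X^*$ in $\cA$, where maps of both parities are
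taken. Tannakian reconstruction now applies, with the generator
$B\otimes\C^{m|n}$.
\end{proof}

\subsection{The supergroup of a cell}

\begin{theorem}\label{thm:cell}
\begin{enumerate}
\item For each cell $\cell$ of $\cC$ there are a quasi-reductive subgroup
$H\subset\GL(m|n)$, with $m\le p$ and $n\le q$, and a tensor functor
$F:\cC\to\Rep(H,z)$ with $F(V)=\C^{m|n}$, which have the following
property. For every $W'\in\cell$ the module $F(W')$ is indecomposable and
projective, and
\begin{equation}\label{mult}
[X:W']=[F(X):F(W')]\qquad\text{for all }X\in\cC .
\end{equation}
\item The category $\cC$ has finitely many cells.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $W\in\cell$, and let $F$ be the composite
$\cC\to\bC\to\cA\simeq\Rep(H,z)$. Consider any indecomposable $W'\in\cC$
whose image in $\bC$ is nonzero and $\Theta$-projective. Then $F(W')$ is a
summand of some $B\otimes P$ with $P\in\cP$. It is projective, because
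$\Hom_\cA(B\otimes P,-)=\Hom_\Gamma(P,-)$ is exact. By Lemma~\ref{lem:F},
its endomorphism ring is a nonzero quotient of the local ring $\End(W')$.
The same lemma shows that $F$ is surjective on $\Hom(X,W')$ and on
$\Hom(W',X)$. So $F(W')$ is indecomposable and $F$ preserves the rank of
the pairing \eqref{pairing}. This proves \eqref{mult} for such $W'$.

Every $W'\in\cell$ is of this kind. It is nonzero in $\bC$ by
Lemma~\ref{lem:split}(1), and it is $\Theta$-projective as a summand of
$W\otimes Z$. Finally $H$ is quasi-reductive by Lemma~\ref{lem:qr}. This
proves (1).

For each pair $(m,n)$ satisfying \eqref{mn}, choose a finite sum of mixed
tensor powers of $\C^{m|n}$ which has a nonzero projective summand. Let
$T_{m|n}\in\cC$ be the same sum of mixed tensor powers of $V$. For (2) it
suffices to show that every cell contains a summand of one of these
finitely many objects.

Let $W$, $(m,n)$ and $F$ be as above. Since $\Theta$ is faithful, some
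indecomposable summand $W'$ of $T_{m|n}$ is nonzero and $\Theta$-projective
in $\bC$. By Lemma~\ref{lem:split}(1), $W$ is a summand of some
$W'\otimes Z'$. The evaluation map
$F(W\otimes W^*\otimes W')\to F(W')$ is surjective, so it splits. By
\eqref{mult}, $W'$ is a summand of $W\otimes W^*\otimes W'$. Hence
$W'\in\cell$.
\end{proof}

\section{Multiplicities in Schur functors}\label{sec:main}

For an $r$-tuple of partitions $\nu=(\nu^1,\dots,\nu^r)$ we write
\[
S_\nu=S_{\nu^1}(V_1)\otimes\dots\otimes S_{\nu^r}(V_r)\in\cC .
\]
Tuples are added row by row. A tuple whose partitions have at most $p$
rows is regarded as a point of $\mathbb R^{pr}$. For a sequence of
integers, the bound $O(k^{-1})$ means that it vanishes for large $k$.

\subsection{Multiplicities as ranks}\label{sec:ranks}

Fix a cell $\cell$, and let $H$ and $F$ be as in Theorem~\ref{thm:cell}.
Fix two tuples $\la,\mu$. Choose $d\ge p$ larger than the number of rows
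of each $\la^i$ and $\mu^i$, and put
\[
K=\GL(d)^r,\qquad Y=\bigoplus_{i=1}^rF(V_i)\otimes\C^d .
\]
By the Cauchy formula, $S(Y)=\bigoplus_\nu F(S_\nu)\otimes L_\nu$ as an
$H\times K$-module. Here $L_\nu$ is the irreducible $K$-module of highest
weight $\nu$, and $\nu$ runs over tuples of partitions with at most $d$
rows.

Let $K'\subset K$ be the upper unitriangular subgroup. The algebra
$\cO=\C[K/K']$ is a finitely generated domain. It is the direct sum, over
all dominant weights, of subspaces $\cO_\nu\cong L_\nu^*$ satisfying
$\cO_\nu\cO_{\nu'}=\cO_{\nu+\nu'}$. Inside the polynomial ring
$\cO[\tau]$, graded by the powers of $\tau$, consider
\[
\cR=\bigoplus_{k\ge 0}\cO_{k\la}\tau^k,\qquad
\cS=\bigoplus_{k\ge 0}\cO_{\mu+k\la}\tau^k .
\]
Then $\cR$ is a finitely generated domain and $\cS$ is a finitely
generated torsion-free $\cR$-module. We have
\[
\mathbf S:=(S(Y)\otimes\cS)^K=\bigoplus_{k\ge 0}F(S_{\mu+k\la}).
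\]
For a finite-dimensional $H_\ev$-module $E$, set
\[
A=(S(Y_\ev)\otimes\cR)^{H_\ev\times K},\qquad
M(E)=\Hom_{H_\ev}(E,\mathbf S).
\]

The algebra $S(Y)$ is free of finite rank over $S(Y_\ev)$. Hence
$E^*\otimes S(Y)\otimes\cS$ is a finitely generated torsion-free module
over the domain $S(Y_\ev)\otimes\cR$. The group $H_\ev\times K$ is
reductive. By Hilbert's finiteness theorem, $A$ is a finitely generated
graded domain with $A_0=\C$, and $M(E)$ is a finitely generated
torsion-free graded $A$-module.

Evaluation at the base point of $K/K'$ identifies $A_k$ with the space of
$H_\ev$-invariant highest weight vectors of weight $k\la$ in $S(Y_\ev)$,
compatibly with products. Such vectors do not change when $d$ is
increased. So the algebra $A$ depends only on $\cell$ and $\la$.

Recall that a linear map $D$ between $A$-modules is a {\em differential
operator of order at most $s$} if
$[\cdots[[D,a_0],a_1],\dots,a_s]=0$ for all $a_0,\dots,a_s\in A$. If $D$
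preserves degrees, we write $D_k$ for its component of degree $k$.

\begin{proposition}\label{prop:rank}
Let $W\in\cell$. There are $H_\ev$-modules $E,E'$ and a degree-preserving
differential operator $D:M(E)\to M(E')$, of order at most
$\dim\fh_\od\le 2pq$, such that
\[
[S_{\mu+k\la}:W]=\rank D_k\qquad\text{for all }k\ge 0 .
\]
\end{proposition}

\begin{proof}
The module $P=F(W)$ is indecomposable and injective, so its socle $L$ is
simple. For any $X\in\Rep(H,z)$, the multiplicity $[X:P]$ is the rank of
the restriction map
\[
\Hom_H(P,X)\longrightarrow\Hom_H(L,X).
\]
Indeed, we may assume that $X$ is indecomposable. For $X=P$ the rank is
one. For $X\not\cong P$ it is zero, since a map $P\to X$ which is nonzero
on $L$ is injective, and therefore splits.

Let $E$ and $E'$ be the restrictions of $P$ and $L$ to $H_\ev$. Choose a
section of the surjection $\Ind E\to P$, and let $\theta$ be the composite
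\[
\Ind E'\twoheadrightarrow L\hookrightarrow P\longrightarrow\Ind E .
\]
Apply $\Hom_H(-,X)$. The last arrow induces a surjection and the first an
injection. So $[X:P]$ is also the rank of
\[
\theta^*:\Hom_{H_\ev}(E,X)\longrightarrow\Hom_{H_\ev}(E',X).
\]
Let $D$ be the sum of these maps over the graded components $X$ of
$\mathbf S$. It has the required ranks by \eqref{mult}.

By the PBW theorem, $\theta(1\otimes v)=\sum_\alpha u_\alpha\otimes
t_\alpha(v)$ for $v\in E'$. Here the $t_\alpha:E'\to E$ are linear maps,
and each $u_\alpha$ is a product of at most $\dim\fh_\od$ odd elements.
Thus
\[
D\varphi=\sum_\alpha u_\alpha\circ\varphi\circ t_\alpha .
\]
An element $x\in\fh$ acts on $S(Y)\otimes\cS$ through a superderivation of
$S(Y)$. For $a\in A$, the commutator $[x,a]$ is multiplication by
$x(a)\in S(Y)\otimes\cR$, which commutes with $A$. So $x$ has order at most
one, and $D$ has order at most $\dim\fh_\od$. Finally
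$\dim\fh_\od\le 2mn\le 2pq$.
\end{proof}

\subsection{Growth and periodicity}

\begin{theorem}\label{main}
Let $\cell$ be one of the finitely many cells of $\cC$. There is a
rational polyhedral cone $\Delta\subset\mathbb R^{pr}$, and for each tuple
$\la\in\Delta$ there are integers $e\ge 0$ and $N\ge 1$, with the following
properties. For $W\in\cell$ and any tuples $\la,\mu$, put
$f(k)=[S_{\mu+k\la}:W]$.
\begin{enumerate}
\item If $\la\notin\Delta$, then $f(k)=0$ for large $k$.
\item If $\la\in\Delta$, then there are integers $\rho_k\ge 0$, periodic
in $k$ with period $N$, such that
\[
f(k)=\frac{\rho_k}{e!\,N^e}\,k^e+O(k^{e-1}).
\]
\item If $\la\in\Delta$ and $f(k_0)\ne 0$, then $\rho_{k_0}>0$. Moreover
$f(k_0+tN)=0$ for at most $2pq$ integers $t\ge 0$.
\end{enumerate}
The integers $e$ and $N$ do not depend on $\mu$ or on $W\in\cell$.
\end{theorem}

\begin{proof}
The algebra $(S(Y_\ev)\otimes\cO)^{H_\ev\times K}$ is a finitely generated
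domain graded by tuples $\nu$. Its component of degree $\nu$ is
\[
\Big(\bigotimes_{i=1}^rS_{\nu^i}\big(F(V_i)_\ev\big)\Big)^{H_\ev}.
\]
The degrees of the nonzero components form a finitely generated monoid.
It lies in $\Z^{pr}$ and is independent of $d$, since
$\dim F(V_i)_\ev\le p$. Let $\Delta$ be the cone that it spans. A tuple
$\la$ lies in $\Delta$ exactly when a positive multiple of $\la$ lies in
the monoid, that is, when $A\neq\C$.

Let $D:M\to M'$ be the operator of Proposition~\ref{prop:rank}. If
$\la\notin\Delta$, then $M$ is finite-dimensional. This proves (1).

Assume that $\la\in\Delta$, and let $e+1\ge 1$ be the Krull dimension of
$A$. By Noether normalization, $A$ is finite over a polynomial subring
$R=\C[y_0,\dots,y_e]$ with homogeneous generators. Replacing these by
suitable powers, we may assume that they all have the same degree $N$.
For $0\le j<N$, the spaces $\bigoplus_tM_{j+tN}$ and
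$\bigoplus_tM'_{j+tN}$ are finitely generated torsion-free $R$-modules,
graded by $t$. Lemma~\ref{lem:weyl} below gives
\[
f(j+tN)=\rho_j\,t^e/e!+O(t^{e-1}),
\]
where the integer $\rho_j\ge 0$ is zero only if $f(j+tN)=0$ for all $t$.
This proves (2) and the first claim of (3).

For the second claim, choose $v\in M_{k_0}$ with $Dv\ne 0$. Put $y=y_0$,
$D^{(0)}=D$ and $D^{(i+1)}=[D^{(i)},y]$. Then $D^{(i)}=0$ for $i>2pq$. In
the module $M'[y^{-1}]$, which contains $M'$, the binomial formula gives
\[
y^{-t}D(y^tv)=\sum_{i=0}^{2pq}\binom ti\,y^{-i}D^{(i)}v .
\]
The right side is a polynomial in $t$ of degree at most $2pq$ with vector
coefficients, and it is nonzero at $t=0$. So it has at most $2pq$ zeros.
For every other $t\ge 0$ we have $D_{k_0+tN}\neq 0$.
\end{proof}

\begin{corollary}\label{cor:sym}
Let $V$ be a module of dimension $p|q$ over a Lie superalgebra. There is
an integer $N\ge 1$ such that the following holds for every indecomposable
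module $W$ which is a summand of infinitely many $S^kV$.
\begin{enumerate}
\item We have $[S^kV:W]=c_kk^e+O(k^{e-1})$, where $e\ge 0$ is an integer
and $c_k\ge 0$ is a rational number depending only on $k$ modulo $N$.
\item If $W$ is a summand of $S^{k_0}V$, then $c_{k_0}>0$, and $W$ is a
summand of $S^{k_0+tN}V$ for all but at most $2pq$ integers $t\ge 0$.
\end{enumerate}
In particular, for every indecomposable $W$, the set of $k$ with
$[S^kV:W]\ne 0$ is eventually periodic with period $N$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $r=1$, $\la=(1)$ and $\mu=\emptyset$. Take
for $N$ a common multiple of the periods attached to the finitely many
cells.
\end{proof}

Exterior powers are covered as well, since
$\bigwedge^kV\cong\Pi^kS^k(\Pi V)$, where $\Pi$ is the change of parity.

\begin{corollary}\label{cor:stable}
Fix $\la$ and a cell $\cell$. Suppose that the sequence
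$[S_{\mu+k\la}:W]$ is bounded and not eventually zero for one choice of
$\mu$ and $W\in\cell$. Then it is eventually periodic for all $\mu$ and
all $W\in\cell$, with a common period.
\end{corollary}

\begin{proof}
Theorem~\ref{main} forces $\la\in\Delta$ and $e=0$. The error term in
part (2) of that theorem then vanishes for large $k$.
\end{proof}

\begin{remark}
We have used only that $\cC$ is a pseudo-tensor category generated by an
object of integer categorical dimension, and that this object is killed
by the Schur functor of the $(p+1)\times(q+1)$ rectangle. So
Theorem~\ref{main} also holds for representations of affine supergroups.
It holds as well for derived Schur functors of perfect complexes on a
complex projective variety. In that case $p$ and $q$ are the total ranks
of the even and the odd terms of a complex of vector bundles
representing $V$.
\end{remark}

\subsection{A lemma on differential operators}

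It remains to prove the estimate used for Theorem~\ref{main}. It is a
graded form, with an error term, of the principle that normalized ranks
over an algebra of slow growth are ranks over its skew field of fractions
(cf.~\cite{El}).

\begin{lemma}\label{lem:weyl}
Let $R=\C[y_0,\dots,y_e]$ have its standard grading. Let $M$ and $M'$ be
finitely generated torsion-free graded $R$-modules, and let $D:M\to M'$ be
a degree-preserving differential operator. Then
\[
\rank D_t=\rho\,t^e/e!+O(t^{e-1})
\]
for an integer $\rho\ge 0$, and $\rho=0$ only if $D=0$.
\end{lemma}

\begin{proof}
The proof is divided into three steps.

(I) Let $u$ be a nonzero homogeneous element of the Weyl algebra of $R$.
We claim that its kernel on $R_t$ has dimension $O(t^{e-1})$. There are
polynomials $g_\gamma$ for $\gamma\in\Z^{e+1}$, almost all zero, such that
\[
u(y^a)=\sum_\gamma g_\gamma(a)\,y^{a+\gamma}.
\]
Let $\gamma$ be lexicographically largest with $g_\gamma\neq 0$. If
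$h\in R_t$ has leading monomial $y^a$ and $g_\gamma(a)\ne 0$, then
$y^{a+\gamma}$ occurs in $u(h)$. The dimension of a subspace of $R_t$ is
the number of its leading monomials. So the dimension of the kernel is at
most the number of $a\in\Z_{\ge 0}^{e+1}$ with $|a|=t$ and $g_\gamma(a)=0$.

For all but finitely many $t$, the polynomial
$g_\gamma(t-a_1-\dots-a_e,a_1,\dots,a_e)$ in $a_1,\dots,a_e$ is nonzero.
Its degree is bounded independently of $t$. Hence it has $O(t^{e-1})$
zeros in $\{0,\dots,t\}^e$, and none if $e=0$. The claim follows.

(II) Suppose that $M$ and $M'$ are free. Then $D$ is a matrix $(D_{ij})$
of homogeneous elements of the Weyl algebra. Consider first a square
triangular matrix of this kind with nonzero diagonal entries. By (I), its
kernel in degree $t$ has dimension $O(t^{e-1})$. So has its cokernel,
because the Hilbert functions of free modules of equal rank differ by
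$O(t^{e-1})$. Composing $D$ with such a matrix, on either side, therefore
changes $\rank D_t$ by $O(t^{e-1})$.

Assume that $D\ne 0$, and reorder the bases so that $D_{11}\ne 0$. The Weyl
algebra is a noetherian domain, so two nonzero graded left ideals have a
nonzero homogeneous element in common. Thus, if $i>1$ and $D_{i1}\neq 0$,
there are nonzero homogeneous $u,v$ with $uD_{i1}=vD_{11}$. Replace the
$i$th row by $u\cdot(\text{row }i)-v\cdot(\text{row }1)$, shifting the
degree of the $i$th basis vector of $M'$ accordingly. This is composition
with a triangular matrix as above. In this way we clear the first column
below $D_{11}$. Using right ideals we then clear the rest of the first
row.

By induction we reach a diagonal matrix with $\rho\ge 1$ nonzero entries.
By (I), each of them has rank $t^e/e!+O(t^{e-1})$ in degree $t$. This
proves the lemma for free modules.

(III) In general, choose a graded free submodule $M^-\subset M$ with
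torsion quotient, and embed $M'$ in a finitely generated graded free
module $M^+$. Let $D^-:M^-\to M^+$ be the induced operator. Since
$\dim(M/M^-)_t=O(t^{e-1})$, the ranks of $D_t$ and $D_t^-$ differ by
$O(t^{e-1})$. The formula now follows from (II).

If $\rho=0$, then $D^-=0$. We show by induction on the order that any
differential operator $D:M\to M'$ which vanishes on $M^-$ is zero. For
$a\in R$, the operator $[D,a]$ vanishes on $M^-$ and has smaller order, so
it is zero. Hence $D$ is $R$-linear. It factors through the torsion module
$M/M^-$, and $M'$ is torsion-free. So $D=0$.
\end{proof}

\section{Examples of symmetric tensors}\label{sec:ex}

We begin with a case in which the exponent $e$ can be read off directly.
Let $V$ be a module over a quasi-reductive supergroup $G$ with Lie
superalgebra $\fg$, and let $W$ be an indecomposable projective
$G$-module. Then Section~\ref{sec:cell} is not needed. The arguments of
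Section~\ref{sec:main} apply with $F$ the identity and with $H$ obtained
from $G$ by adjoining the parity operator. For symmetric powers we have
$A=S(V_\ev)^{G_\ev}$. So $e+1$ is the Krull dimension of this classical
ring of invariants, and the number of exceptions in
Theorem~\ref{main}(3) is at most $\dim\fg_\od$.

For $\osp(2|2n)$ we have $G_\ev=\mathrm{SO}(2)\times\mathrm{Sp}(2n)$, and
the tilting modules are projective \cite[Theorem~3.2]{CWZ}. Let $V$ be the
sum of $s\ge 1$ copies of $\C^{2|2n}$. Then $A$ is generated in degree two
and has Krull dimension $2s-1$. Thus, along the even degrees and along
the odd degrees, the multiplicity of a tilting module in $S^kV$ is either
identically zero or asymptotic to a positive rational multiple of
$k^{2s-2}$. Once the module has appeared, it is absent from at most $4n$
later degrees of the same parity. For $s=1$ the multiplicities are
eventually constant along each parity, in agreement with
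\cite[Proposition~4.5]{CWZ}.

Next we show that the terms of lower order in Corollary~\ref{cor:sym} can
be arithmetic.

\begin{proposition}\label{prop:pencil}
Let $T$ be a $b\times b$ matrix of linear forms in $\ell$ variables. Let
$\fg$ be the abelian Lie superalgebra of dimension $1|2\ell$. There are a
finite-dimensional $\fg$-module $V$ and an indecomposable $\fg$-module $W$
such that, for all $k\ge 1$,
\[
[S^{k+1}V:W]=\sum_{\substack{n_1,\dots,n_\ell\ge 1\\
n_1+\dots+n_\ell=k+\ell-1}}n_1\cdots n_\ell\;\rank T(n_1,\dots,n_\ell).
\]
\end{proposition}

\begin{proof}
Let $h$ span $\fg_\ev$, and let $E_i,F_i$ $(1\le i\le\ell)$ be a basis of
$\fg_\od$. Let $\Lambda=U(\fg_\od)$, an exterior algebra. Let $V'$ have
even basis vectors $x_i,y_i$ $(1\le i\le\ell)$ and odd basis vectors
$\eta,\xi$. The odd derivations
\[
E_i=\xi\frac{\partial}{\partial x_i}+y_i\frac{\partial}{\partial\eta},
\qquad
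F_i=x_i\frac{\partial}{\partial\eta}-\xi\frac{\partial}{\partial y_i}
\]
of $S(V')$ all anticommute, so they make $V'$ a $\Lambda$-module. The
elements $w_i=E_iF_i$ are even and central in $\Lambda$. For a monomial
$g=\prod_ix_i^{a_i}y_i^{a_i'}$, a direct computation gives
\begin{equation}\label{omega}
w_i(\eta g)=(1+a_i+a'_i)\,\xi g,\qquad
w_i(g)=w_i(\xi g)=w_i(\eta\xi g)=0 .
\end{equation}

Let $X\subset\Lambda^b$ be the image of the matrix
$T(w)=T(w_1,\dots,w_\ell)$, and put $M=S^kV'$. The number of free summands
of $X^*\otimes M$ is the dimension of the image $I$ of the top element of
$\Lambda$ on this module. The space $I$ consists of the homomorphisms
$\C\to X^*\otimes M$, of either parity, which factor through a free
module. By adjunction, these are the homomorphisms $X\to M$ which factor
through a free module. Since free modules are injective, they are exactly
the homomorphisms which extend to $\Lambda^b$. Composing with the
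surjection $\Lambda^b\to X$ now identifies $I$ with the image of the
transpose of $T(w)$ on $M^b$.

By \eqref{omega} this image is purely odd. So all free summands are
isomorphic to $\Pi\Lambda$. Moreover each monomial $g$ of degree $k-1$
contributes $\rank T(n_1,\dots,n_\ell)$ to $\dim I$, where
$n_i=1+a_i+a_i'$. There are $n_1\cdots n_\ell$ monomials with given
$n_1,\dots,n_\ell$. Thus $[X^*\otimes S^kV':\Pi\Lambda]$ is the stated sum.

Finally put $V=V'\oplus X^*$ and $W=\Pi\Lambda$. Let $h$ act by $0$ on
$V'$, and by $1$ on $X^*$ and on $W$. The eigenspace of $h$ on $S^{k+1}V$
for the eigenvalue $1$ is $X^*\otimes S^kV'$, and the proposition follows.
\end{proof}

\begin{corollary}
There are a finite-dimensional module $V$ and an indecomposable module $W$
over the abelian Lie superalgebra of dimension $1|6$ such that $[S^kV:W]$
does not agree with any quasi-polynomial for large $k$.
\end{corollary}

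\begin{proof}
Take $\ell=3$ and
$T=\left(\begin{smallmatrix}n_1&n_2\\ n_2&n_3\end{smallmatrix}\right)$ in
Proposition~\ref{prop:pencil}. For $k\ge 2$ we get
\[
[S^kV:W]=2\binom{k+3}{5}-\sigma(k+1),\qquad
\sigma(t)=\sum_{\substack{n_1+n_2+n_3=t\\ n_1n_3=n_2^2,\ n_i\ge 1}}n_2^3 .
\]
The positive solutions of $n_1n_3=n_2^2$ are the triples
$(ca^2,cab,cb^2)$ with $a,b,c\ge 1$. So $\sigma(t)\ne 0$ exactly when $t$
has a divisor of the form $a^2+ab+b^2$ with $a,b\ge 1$. Such a number is
larger than $1$ and is not congruent to $2$ modulo $3$.

Suppose that $\sigma$ is eventually a quasi-polynomial of period $N$. By
Dirichlet's theorem there are infinitely many primes
$t\equiv-1\pmod{3N}$, and $\sigma$ vanishes at all of them. Hence $\sigma$
vanishes at all large $t$ in this residue class. But the class contains
infinitely many multiples of $(3N)^2+3N+1$, and $\sigma$ is positive at
these. This is a contradiction.
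\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AK]{AK} Y.~Andr\'e and B.~Kahn, {\em Nilpotence, radicaux et
structures mono\"\i dales}, with an appendix by P.~O'Sullivan, Rend. Sem.
Mat. Univ. Padova {\bf 108} (2002).

\bibitem[BW]{BW} H.~Bao and W.~Wang, {\em A new approach to
Kazhdan-Lusztig theory of type $B$ via quantum symmetric pairs},
Ast\'erisque {\bf 402} (2018).

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof and V.~Ostrik, {\em New
incompressible symmetric tensor categories in positive characteristic},
Duke Math. J. {\bf 172} (2023).

\bibitem[BR]{BR} A.~Berele and A.~Regev, {\em Hook Young diagrams with
applications to combinatorics and to representations of Lie
superalgebras}, Adv. Math. {\bf 64} (1987).

\bibitem[Br]{Br} J.~Brundan, {\em Kazhdan-Lusztig polynomials and
character formulae for the Lie superalgebra $\gl(m|n)$}, J. Amer. Math.
Soc. {\bf 16} (2003).

\bibitem[CLW]{CLW} S.-J.~Cheng, N.~Lam and W.~Wang, {\em Super duality and
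irreducible characters of ortho-symplectic Lie superalgebras}, Invent.
Math. {\bf 183} (2011).

\bibitem[CWZ]{CWZ} S.-J.~Cheng, W.~Wang and R.B.~Zhang, {\em A Fock space
approach to representation theory of $\osp(2|2n)$}, Transform. Groups
{\bf 12} (2007).

\bibitem[CW]{CW} J.~Comes and B.~Wilson, {\em Deligne's category
$\underline{\Rep}(\GL_\delta)$ and representations of general linear
supergroups}, Represent. Theory {\bf 16} (2012).

\bibitem[C1]{C1} K.~Coulembier, {\em The orthosymplectic superalgebra in
harmonic analysis}, arXiv:1208.3827.

\bibitem[C2]{C2} K.~Coulembier, {\em Tensor ideals, Deligne categories and
invariant theory}, Selecta Math. {\bf 24} (2018), arXiv:1712.06248.

\bibitem[C3]{C3} K.~Coulembier, {\em Monoidal abelian envelopes}, Compos.
Math. {\bf 157} (2021).

\bibitem[D1]{D1} P.~Deligne, {\em Cat\'egories tannakiennes}, The
Grothendieck Festschrift II, Birkh\"auser, 1990.

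\bibitem[D2]{D2} P.~Deligne, {\em La cat\'egorie des repr\'esentations du
groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel},
Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

\bibitem[El]{El} G.~Elek, {\em The amenability of affine algebras},
J. Algebra {\bf 264} (2003).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
{\em Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[Ge]{Ge} J.~Germoni, {\em Indecomposable representations of
special linear Lie superalgebras}, J. Algebra {\bf 209} (1998).

\bibitem[GS]{GS} C.~Gruson and V.~Serganova, {\em Cohomology of
generalized supergrassmannians and character formulae for basic classical
Lie superalgebras}, Proc. London Math. Soc. {\bf 101} (2010).

\bibitem[HNS]{HNS} T.~Heidersdorf, J.~Nehme and C.~Stroppel, {\em Khovanov
algebras of type $B$ and tensor powers of the natural
$\mathrm{OSp}$-representation}, arXiv:2405.11981.

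\bibitem[KS]{KS} D.~Karagueuzian and P.~Symonds, {\em The module structure
of a group action on a polynomial ring: a finiteness theorem}, J. Amer.
Math. Soc. {\bf 20} (2007).

\bibitem[OS]{OS} P.~O'Sullivan, {\em Super Tannakian hulls},
arXiv:2012.15703.

\bibitem[SS]{SS} S.~Sam and A.~Snowden, {\em Proof of Stembridge's
conjecture on stability of Kronecker coefficients}, J. Algebraic Combin.
{\bf 43} (2016).

\bibitem[Se]{Se} V.~Serganova, {\em Quasireductive supergroups}, Contemp.
Math. {\bf 544}, Amer. Math. Soc., 2011.

\bibitem[Sh]{Sh} A.~Sherman, {\em Spherical indecomposable representations
of Lie superalgebras}, arXiv:1901.05395.

\bibitem[Sy]{Sy} P.~Symonds, {\em The module structure of a group action
on a ring}, arXiv:2205.03379.

\end{thebibliography}

\end{document}
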